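\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathcal{H}}
\newcommand\tX{\widetilde{X}}
\newcommand\hL{\widehat{\Lambda}}

\begin{document}
\title{On the Albanese fibers of varieties of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the general Albanese fiber of a smooth
complex projective variety of Kodaira dimension $0$ again has Kodaira
dimension $0$. In particular, this reproves the bound
$\kappa(F)\le h^0(\Omega^1_X)$ of Chen and Hacon.
\end{abstract}
\maketitle

\section{Introduction}
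Consider the Albanese map $a:X\to A$ of a smooth complex projective
variety, and write $F$ for its general fiber. Ueno's Conjecture K
describes this map in Kodaira dimension zero.

\begin{conjecture}\label{K} If $\kappa(X)=0$, then

1) $a$ is surjective and has connected fibers,

2) $F$ has Kodaira dimension $0$, and

3) $a$ is birationally a product after a finite \'etale base change.
\end{conjecture}

Kawamata proved 1) in \cite{Kawamata81}, and proved 2) for $\dim A=1$
in \cite{Kawamata82}. For $A$ of any dimension, Chen and Hacon obtained
the following bound.

\begin{theorem}[{\cite[Theorem 1.4]{CH09}}]\label{CH}
If $\kappa(X)=0$, then $\kappa(F)\le \dim A$.
\end{theorem}

Their proof starts from unipotent vector bundles inside
$a_*\omega_X^m$, which are produced by multiplier ideals and generic
vanishing \cite{Hacon04}, and studies the Fourier--Mukai transforms of
these bundles.

Part 2) is now known as well. Cao and P\u aun \cite{CP17} proved
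Iitaka's conjecture $C_{n,m}$ over abelian varieties, and their proof
was simplified by Hacon, Popa and Schnell \cite{HPS}, who also point
out a gap in the earlier argument of \cite{CH11}. The proof in
\cite{HPS} is the closest to ours. Starting from 1), it uses generic
vanishing to show that $a_*\omega_X^m$ is unipotent, and then splits
this bundle using the theory of semipositive singular metrics on direct
images. Proofs of $C_{n,m}$ in general have recently appeared in the
preprints \cite{OpenAI,FX}. They rest on positivity theorems for
variations of Hodge structure.

The purpose of this note is to give a direct proof of 1) and 2), and
hence of Theorem \ref{CH}.

\begin{theorem}\label{main}
If $X$ is a smooth complex projective variety with $\kappa(X)=0$, then
its Albanese map $a:X\to A$ is surjective with connected fibers, and
$\kappa(F)=0$. In particular $\kappa(F)\le\dim A$.
\end{theorem}

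Here is the idea. Write $A=\CC^g/\Lambda$, and let $z:\tX\to\CC^g$ be
the pull-back of $a$. By Ohsawa's extension theorem, an $m$-canonical
form on $F$ extends to an $m$-canonical form $U$ on $\tX$ with
$$\int_{\tX}\frac{|U|^{2/m}}{(1+|z|^2)^{g+1/m}}<\infty .$$
Suppose that $P_m(X)=1$. By Simpson's theorem, no twist of
$\omega_X^m$ by a nontrivial element of $\Pic^0(X)$ has a section. A
Fourier series argument then shows that the translates $\gamma^*U$
depend polynomially on $\gamma\in\Lambda$. The integral above is not
compatible with even linear growth, so $U$ is invariant and descends to
$X$. Thus $P_m(F)\le P_m(X)=1$.

Apart from textbook facts, we use only the theorems of Ohsawa and
Simpson, stated in \S\ref{tools}. The proof in \cite{HPS} also needs
Simpson's theorem and an $L^2$ extension theorem, the latter with the
sharp constant. We dispense with the other ingredients of \cite{CH09}
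and \cite{HPS}: Kawamata's theorem, Koll\'ar vanishing, multiplier
ideals, GV-sheaves, the Fourier--Mukai equivalence and positivity of
direct images.

The individual techniques are not new. The passage from $L^2$ to
$L^{2/m}$ estimates in Proposition \ref{extend} is due to Berndtsson
and P\u aun \cite{BP}; see also \cite{GZ}. Lemma \ref{floquet} is a
Liouville theorem of the type proved for periodic elliptic systems by
Kuchment and Pinchover \cite{KP}, and for holomorphic functions by
Brudnyi \cite{Brudnyi}. Its proof is an elementary form of the Floquet
theory used in \cite{KP}. Lemma \ref{twists} is known
(cf.\ \cite{CH04,CPe,HPS}). We include proofs of all three. What
appears to be new is their combination, and in particular the
observation that Ohsawa's weight is strong enough to force invariance.

\subsection{Notation and conventions}
The ground field is $\CC$, and $P_m(X)=h^0(X,\omega_X^m)$. An
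\emph{$m$-canonical form} on an $n$-dimensional complex manifold is a
holomorphic section $U$ of $\omega^m$. If $U=f\,(dx)^m$ in local
coordinates, where $dx=dx_1\wedge\dots\wedge dx_n$, then
$$|U|^{2/m}:=|f|^{2/m}\,i^{n^2}dx\wedge d\bar x$$
is a measure independent of the coordinates. Since $|f|^{2/m}$ is
plurisubharmonic, the mean value inequality shows that a bound on
$\int|U|^{2/m}$ over an open set bounds $U$ on its compact subsets.

A general fiber of $a$ means a general fiber of $X\to a(X)$. For each
$m$ we exclude a proper closed subset of $a(X)$, so that, as usual,
$\kappa(F)$ is computed on a very general fiber. (By invariance of
plurigenera \cite{Siu}, the value is the same for all fibers over a
dense Zariski open set.)

\subsection{The theorems of Ohsawa and Simpson}\label{tools}
The first result is the main theorem of \cite{Ohsawa} in the case of
the trivial bundle. The functions $t_i$ in it need not be bounded.

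\begin{theorem}\label{ohsawa}
Let $M$ be a Stein manifold and $Y\subset M$ a closed submanifold of
codimension $d$. Let $t=(t_1,\dots,t_d)$ be holomorphic functions on
$M$ which vanish on $Y$, with $dt=dt_1\wedge\dots\wedge dt_d$ nowhere
zero along $Y$. Let $\varphi$ be plurisubharmonic on $M$ and let
$\epsilon>0$. Then for every holomorphic top form $\alpha$ on $Y$ with
$\int_Ye^{-\varphi}|\alpha|^2<\infty$, there is a holomorphic top form
$G$ on $M$ such that $G=\alpha\wedge dt$ along $Y$ and
$$\int_M\frac{e^{-\varphi}|G|^2}{(1+|t|^2)^{d+\epsilon}}
\le C\int_Ye^{-\varphi}|\alpha|^2 ,$$
where $C$ depends only on $d$ and $\epsilon$.
\end{theorem}

The second is Simpson's refinement \cite{Simpson} of a theorem of Green
and Lazarsfeld.

\begin{theorem}\label{simpson}
For a smooth projective variety $Y$, the set
$$\{Q\in\Pic^0(Y)\ :\ H^0(Y,\omega_Y\otimes Q)\ne0\}$$
is a finite union of translates of abelian subvarieties by torsion
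points.
\end{theorem}

\section{Pluricanonical forms of slow growth}\label{slow}
Fix an integer $m\ge1$, a smooth projective variety $X$, and a morphism
$a:X\to A=\CC^g/\Lambda$ to an abelian variety of dimension $g>0$.
Assume that $\pi_1(X)\to\pi_1(A)$ is surjective. Then
$\tX=X\times_A\CC^g$ is a connected covering of $X$ with group
$\Lambda$. The projection $z:\tX\to\CC^g$ is proper, and
$z(\gamma x)=z(x)+\gamma$ for $\gamma\in\Lambda$. We put
$\Omega_R=\{|z|<R\}\Subset\tX$, and for an $m$-canonical form $U$ on
$\tX$ and a real number $s>0$ we put
$$N_s(U)=\int_{\tX}\frac{|U|^{2/m}}{(1+|z|^2)^{s}} .$$

Let $d=\dim a(X)>0$ and let $F$ be a general fiber. After a translation
we may assume that $F=a^{-1}(0)$, and we identify $F$ with $z^{-1}(0)$.
We number the coordinates so that $t=(z_1,\dots,z_d)$ is a coordinate
system on $a(X)$ at $0$. By generic smoothness, $F$ is smooth and $dt$
is nowhere zero along $F$. Hence $\omega_F\cong\omega_X|_F$.

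\begin{proposition}\label{extend}
Suppose that $u\in H^0(F,\omega_X^m|_F)$ is not identically zero on any
component of $F$. Then $u$ extends to an $m$-canonical form $U$ on
$\tX$ with $N_{d+1/m}(U)<\infty$.
\end{proposition}

\begin{proof}
By generic base change, $u$ comes from the stalk of $a_*\omega_X^m$ at
$0$. The pull-back of this sheaf to $\CC^g$ is globally generated, by
Cartan's Theorem A. So $u$ has some holomorphic extension to $\tX$, and
the problem is to control the growth.

For $R\gg0$ the compact set $F$ lies in a single connected component
$W_R$ of $\Omega_R$, and the sets $W_R$ exhaust $\tX$. Let
$w=(1+|t|^2)^{-d-1/m}$, and let $\mu_R$ be the infimum of
$$I_R(V)=\int_{W_R}w\,|V|^{2/m}$$
over all $m$-canonical forms $V$ on $W_R$ which extend $u$. It is
finite because $W_R\Subset\tX$. View $u$ as an $m$-canonical form on
$F$, and set $b=C\int_F|u|^{2/m}$, where $C$ is the constant of Theorem
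\ref{ohsawa} for $\epsilon=1/m$. We claim that $\mu_R\le b$.

Choose an affine open set $X^\circ\subset X$ which meets every
component of $F$ and carries a nowhere vanishing top form $\eta$. The
part $M$ of $W_R$ lying over $X^\circ$ is a closed submanifold of the
product of $X^\circ$ with a ball, so it is Stein. Let $V$ be an
extension of $u$ with $I_R(V)<\infty$, and write $V=f\eta^m$ on $M$.
Apply Theorem \ref{ohsawa} with
$$Y=F\cap M,\qquad \varphi=(2-2/m)\log|f|,\qquad
\alpha\wedge dt=f\eta\ \text{ along }Y .$$
Since $e^{-\varphi}|\alpha|^2=|u|^{2/m}$ almost everywhere on $Y$, we
get a holomorphic function $f'$ on $M$ with $f'=f$ on $Y$ and
\begin{equation}\label{L2}
\int_M w\,\frac{|f'|^2}{|f|^{2-2/m}}\,|\eta|^2\le b .
\end{equation}
Put $V'=f'\eta^m$. In any chart of $W_R$, with $V=v\,(dx)^m$ and
$V'=v'(dx)^m$, the integrand in \eqref{L2} equals
$w\,|v'|^2|v|^{-2+2/m}|dx|^2$. As $v$ is locally bounded, $v'$ is
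locally square integrable, and so it extends holomorphically across
the analytic set $W_R\setminus M$. Thus $V'$ is another extension of
$u$ to $W_R$. H\"older's inequality and \eqref{L2} give
$$\mu_R\le I_R(V')\le b^{1/m}\,I_R(V)^{1-1/m}.$$
Taking the infimum over $V$ yields $\mu_R\le b^{1/m}\mu_R^{1-1/m}$,
which proves the claim.

Now choose extensions $V_R$ with $I_R(V_R)\le b+1$. They are locally
uniformly bounded. By Montel's theorem they converge, along some
sequence $R\to\infty$, to an extension $U$ of $u$ to $\tX$. Fatou's
lemma and the inequality $|t|\le|z|$ show that $N_{d+1/m}(U)\le b+1$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\tag{$*$}\label{star}
H^0(X,\omega_X^m\otimes P)=0\qquad
\text{for every nontrivial }P\in\Pic^0(X).
\end{equation}
Let $\hL=\operatorname{Hom}(\Lambda,S^1)$, a real torus. Each
$\chi\in\hL$ defines a line bundle $P_\chi\in\Pic^0(X)$, whose sections
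are the holomorphic functions $f$ on $\tX$ with
$\gamma^*f=\chi(\gamma)f$ for all $\gamma\in\Lambda$. Such a function
is constant by the maximum principle, so $P_\chi$ is nontrivial if
$\chi\ne1$. Therefore \eqref{star} implies that \emph{for $\chi\ne1$,
an $m$-canonical form $V$ on $\tX$ with $\gamma^*V=\chi(\gamma)V$ for
all $\gamma$ is zero.}

Fix $r$ so large that the translates of $\Omega'=\Omega_r$ cover $\tX$,
and let $\Omega=\Omega_{r+1}$. We write $\|\cdot\|_W$ for the $L^2$
norm over $W\subset\tX$ with respect to a hermitian metric pulled back
from $X$. Let $\HH$ be the Hilbert space of $m$-canonical forms $v$ on
$\Omega$ with $\|v\|_\Omega<\infty$. An $m$-canonical form $U$ on $\tX$
is determined by the elements
$$U_\gamma=(\gamma^*U)|_\Omega\in\HH,\qquad\gamma\in\Lambda .$$

\begin{lemma}\label{floquet}
Assume \eqref{star}. If $\|U_\gamma\|_\Omega$ grows at most
polynomially in $|\gamma|$, then for each $h\in\HH$ the function
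$p(\gamma)=\langle U_\gamma,h\rangle$ is a polynomial on
$\Lambda\cong\mathbb Z^{2g}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the finite set of $\lambda\in\Lambda$ for which
$O_\lambda=\{x\in\Omega:\lambda x\in\Omega\}$ is not empty. For
$\chi\in\hL$ consider the bounded operator
$$T(\chi):\HH\to\bigoplus_{\lambda\in\Sigma}L^2(O_\lambda,\omega^m),
\qquad T(\chi)v=\big(\lambda^*v-\chi(\lambda)v\big)_{\lambda\in\Sigma}.$$
Collecting terms, we write
$T(\chi)=\sum_{\lambda\in\Sigma}\chi(\lambda)T_\lambda$ with operators
$T_\lambda$ independent of $\chi$. For every $\nu\in\Lambda$ we then
have
\begin{equation}\label{glue}
\sum_{\lambda\in\Sigma}T_\lambda U_{\nu+\lambda}
=\big(\lambda^*U_\nu-U_{\nu+\lambda}\big)_{\lambda\in\Sigma}=0 .
\end{equation}

We first show that $T(\chi)$ is bounded below when $\chi\ne1$. It is
injective, since an element of its kernel extends to a form $V$ on
$\tX$ with $\gamma^*V=\chi(\gamma)V$ for all $\gamma$. Moreover, each
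point of $\Omega$ is moved into $\Omega'$ by some $\lambda\in\Sigma$,
so
\begin{equation}\label{apriori}
\|v\|_\Omega\le \#\Sigma\cdot\big(\|v\|_{\Omega'}+\|T(\chi)v\|\big).
\end{equation}
Suppose that $\|v_j\|_\Omega=1$ and $T(\chi)v_j\to0$. By Montel's
theorem we may assume that the $v_j$ converge locally uniformly on
$\Omega$. The limit lies in the kernel of $T(\chi)$, so it is zero.
Since $\Omega'\Subset\Omega$, we get $\|v_j\|_{\Omega'}\to0$, which
contradicts \eqref{apriori}.

It follows that $T(\chi)^*T(\chi)$ is invertible for $\chi\ne1$. Let
$\psi(\chi)=\sum_\gamma c_\gamma\chi(\gamma)$ be a smooth function on
$\hL$ which vanishes near $1$. Then $S=\psi\,(T^*T)^{-1}T^*$ is a
smooth operator-valued function on all of $\hL$. Hence
$S(\chi)=\sum_\nu\chi(\nu)S_\nu$, where $\|S_\nu\|$ decays faster than
any power of $|\nu|$. Comparing Fourier coefficients in
$ST=\psi\cdot\mathrm{id}$ gives
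$c_\gamma\,\mathrm{id}=\sum_\lambda S_{\gamma-\lambda}T_\lambda$. By
\eqref{glue},
\begin{equation}\label{zero}
\sum_\gamma c_\gamma U_\gamma
=\sum_\nu S_\nu\sum_\lambda T_\lambda U_{\nu+\lambda}=0,
\end{equation}
all sums being absolutely convergent.

As $p$ has polynomial growth, the rule
$\sum c_\gamma\chi(\gamma)\mapsto\sum c_\gamma p(\gamma)$ defines a
distribution on $\hL$. By \eqref{zero} it is supported at $1$, so it is
a finite linear combination of derivatives of the Dirac mass at $1$.
Evaluating it on the function $\chi\mapsto\chi(\gamma)$ shows that
$p(\gamma)$ is a polynomial in $\gamma$.
\end{proof}

\begin{proposition}\label{descend}
Assume \eqref{star}, and let $U$ be an $m$-canonical form on $\tX$. If
$N_{g+1/m}(U)<\infty$, then $U$ is $\Lambda$-invariant. If
$N_g(U)<\infty$, then $U=0$.
\end{proposition}

\begin{proof}
By the mean value inequality, $\|U_\gamma\|_\Omega^{2/m}$ is at most a
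fixed multiple of $\int_{\gamma\Omega_{r+2}}|U|^{2/m}$. The sets
$\gamma\Omega_{r+2}=\{|z-\gamma|<r+2\}$ have bounded overlap.
Therefore $N_s(U)<\infty$ implies
\begin{equation}\label{sum}
\sum_{\gamma\in\Lambda}
\frac{\|U_\gamma\|_\Omega^{2/m}}{(1+|\gamma|^2)^{s}}<\infty .
\end{equation}

Take $s=g+1/m$. By \eqref{sum} and Lemma \ref{floquet},
$p(\gamma)=\langle U_\gamma,h\rangle$ is a polynomial for each
$h\in\HH$. Suppose that it is not constant. Looking at its leading
homogeneous part, we find $c>0$ and a nonempty open cone in
$\mathbb R^{2g}$ such that $|p(\gamma)|\ge c|\gamma|$ for all large
$\gamma$ in the cone. For these $\gamma$ the terms of \eqref{sum} are
at least a fixed positive multiple of $|\gamma|^{-2g}$. This is
impossible, because $\sum|\gamma|^{-2g}$ diverges over the lattice
points of such a cone. Hence $U_\gamma$ does not depend on $\gamma$,
which means that $U$ is invariant.

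If $N_g(U)<\infty$, then $U$ is invariant by the previous paragraph,
and \eqref{sum} with $s=g$ forces $U_0=0$.
\end{proof}

\section{Proof of the main theorem}
It remains to check \eqref{star} when $\kappa(X)=0$. We use a cyclic
cover to reduce to Theorem \ref{simpson}, in the manner of Campana and
Peternell \cite{CPe}.

\begin{lemma}\label{twists}
If $\kappa(X)=0$ and $P_m(X)=1$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
We write line bundles additively. Let $D\in|mK_X|$, and suppose that
$D'\in|mK_X+P|$ with $P\in\Pic^0(X)$. Choose $Q\in\Pic^0(X)$ with
$mQ=P$. Let $f:Y\to X$ be a resolution of a component of the cyclic
cover defined by $D'\in|m(K_X+Q)|$, chosen to be \'etale over
$X\setminus D'$. Then $f^*(K_X+Q)$ has a section with divisor
$\frac1mf^*D'$, and the ramification divisor of $f$ lies over $D'$. So
there is an integer $k>0$ with
$$K_Y+f^*Q\sim E,\qquad 0\le E\le kf^*D' .$$

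The inverse image in $\Pic^0(X)$ of the set in Theorem \ref{simpson} is
again a finite union of torsion translates of abelian subvarieties, and
it contains $Q$. Thus there are an abelian subvariety
$B\subset\Pic^0(X)$ and an integer $N\ge k\deg f$ such that $NQ\in B$
and $|E+f^*\beta|\ne\emptyset$ for all $\beta\in B$. Adding $kf^*D'-E$
and pushing forward to $X$, we see that
$|(\deg f)(kD'+\beta)|\ne\emptyset$. As $B$ is divisible, it follows
that $|ND'+\beta|\ne\emptyset$ for all $\beta\in B$. Since $NP\in B$,
we may therefore choose $G_\beta\in|NmK_X+\beta|$ for every
$\beta\in B$.

Because $\kappa(X)=0$, we have $G_\beta+G_{-\beta}=2ND$. Only finitely
many effective divisors are bounded by $2ND$, so $B$ is finite, that
is, $B=0$. Then $NP=0$, so $ND'\in|NmK_X|=\{ND\}$. Hence $D'=D$ and
$P=0$.
\end{proof}

The Albanese map is surjective on fundamental groups, so Theorem
\ref{main} is a special case of the next statement.

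\begin{theorem}\label{general}
Let $X$ be a smooth projective variety with $\kappa(X)=0$, and let
$a:X\to A$ be a morphism to an abelian variety which is surjective on
fundamental groups. Then $a$ is surjective with connected fibers, and
its general fiber $F$ satisfies $P_m(F)=1$ whenever $P_m(X)=1$. In
particular $\kappa(F)=0$.
\end{theorem}

\begin{proof}
We may assume that $g=\dim A>0$, and we use the notation of
\S\ref{slow}. Suppose that $P_m(X)=1$, and let $\sigma$ span
$H^0(X,\omega_X^m)$. As $F$ is general, $\sigma$ is not identically
zero on any component of $F$. Given $u\in H^0(F,\omega_X^m|_F)$, the
same is true of $u+c\,\sigma|_F$ for a general $c\in\CC$. By
Proposition \ref{extend}, this section extends to a nonzero form $U$ on
$\tX$ with $N_{d+1/m}(U)<\infty$.

By Lemma \ref{twists} we may apply Proposition \ref{descend}. If $d<g$,
then $d+1/m\le g$ and we would get $U=0$. So $d=g$, that is, $a$ is
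surjective. Furthermore $U$ is invariant, so it is the pull-back of a
multiple of $\sigma$. Thus $u$ is a multiple of $\sigma|_F$, and
$$H^0(F,\omega_F^m)=\CC\cdot\sigma|_F .$$
Each component of $F$ contributes a nonzero direct summand to this
space, so $F$ is connected. Since $A$ is normal, Stein factorization
shows that all fibers are connected. Finally, $P_m(F)=1$ for all
sufficiently divisible $m$, and so $\kappa(F)=0$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{CH09} the bound $\kappa(F)\le\dim A$ is stated
for any surjective morphism $a:X\to A$ to an abelian variety, with
$\kappa(X)=0$. This form also follows. The image of $\pi_1(X)$ has
finite index in $\pi_1(A)$, and Theorem \ref{general} applies to the
lift of $a$ to the corresponding \'etale cover of $A$. Hence each
component of a general fiber of $a$ has Kodaira dimension $0$.
\end{remark}

\end{document}
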